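\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\begin{document}
\title[4-AP free sets rich in 3-APs, without containers]{Four-term progression free sets rich in three-term progressions, without containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pohoata and Roche-Newton found large sets $A\subset\F_q^n$ with no four-term arithmetic progression in which every subset of size $|A|^{1-c}$ has a three-term progression. Their proof combines an iterated hypergraph container argument with the arithmetic removal lemma. We give a short proof that uses only the Ellenberg--Gijswijt bound, double counting and Jensen's inequality.

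We recover the full exponent that their argument establishes. The exponent printed in their theorem is slightly better, owing to a slip in their last computation. We obtain the printed exponent when $q$ is not prime. For prime $q$ we do not, and we show that their construction cannot attain it unless the Ellenberg--Gijswijt bound can be improved exponentially.
\end{abstract}
\maketitle

\section{Introduction}

By a \textit{$k$-AP} we mean a set $\{x,x+d,\dots,x+(k-1)d\}$ with $d\neq0$. A set containing none is \textit{$k$-AP free}, and $f_k(A)$ denotes the maximum size of a $k$-AP free subset of $A$. We work in $\F_q^n$, where $q$ is always a power of a prime $\ell\geq5$. In characteristic $2$ or $3$, the 4-APs are the same sets as the 3-APs, so the phenomenon studied here cannot occur.

Building on work of Croot, Lev and Pach \cite{CLP}, Ellenberg and Gijswijt \cite{EG} proved that for every $k\geq 0$,
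\begin{equation}\label{eq:EG}
f_3(\F_q^k)\leq q^{k(1-c_q)},\qquad\text{where}\quad q^{1-c_q}=\inf_{0<y<1}\frac{1+y+\dots+y^{q-1}}{y^{(q-1)/3}}
\end{equation}
and $0<c_q<1$. (The extra factor $3$ in their bound disappears on taking Cartesian powers.) Put $C_q=1+1/c_q$.

Pohoata and Roche-Newton \cite{PR} showed that a power saving of this kind persists inside certain 4-AP free sets. Our purpose is to give a simple proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $\beta>0$, and let $n$ be sufficiently large in terms of $\beta$ alone. Then some 4-AP free set $A\subset\F_q^n$ satisfies $|A|\geq\frac14q^{2n/3}$ and
\[
f_3(A)\leq|A|^{1-\frac{1}{2(C_q-1)}+\beta}.
\]
If $q$ is not prime, the same holds with $C_q-2$ in place of $C_q-1$.
\end{theorem}

Apart from the restriction on the characteristic, this differs from \cite[Theorem 1.1]{PR} in two ways. First, we record the size of $A$, whose order of magnitude is the same as in their construction. Without a size condition, a single point satisfies the conclusion.

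Second, their theorem is printed with $C_q-2$ for every $q$, but its proof yields $C_q-1$. That proof obtains the saving $q^{-n/(3(C_q-1))}$ and then, within an upper bound, replaces it by the exponentially smaller quantity $q^{-n/(3(C_q-2))}$. For $q=5$, the exponent proved is $0.9646\ldots$ and the exponent printed is $0.9619\ldots$. \textit{For prime $q$ we prove the corrected exponent, and not the printed one.} We show in Section~\ref{sec:remarks} that a better analysis of their random set could close this gap only by improving \eqref{eq:EG} exponentially.

As in \cite{PR}, which follows Balogh and Solymosi \cite{BS}, the set $A$ comes from a random set by deleting a point from each 4-AP. All the difficulty lies in a quantitative Roth theorem for random sets, of the type studied in \cite{KLR,CG,Sch}. Our counterpart of \cite[Theorem 1.2]{PR} is the following.

\begin{theorem}\label{thm:random}
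Let $N=q^n$ and $0<p\leq1/2$, and let $B$ contain each point of $\F_q^n$ independently with probability $p$. Suppose that $K$ is a power of $q$ with $1\leq K\leq p^2N/(32\log_2N)$. Then, with probability at least $1-1/N$,
\[
f_3(B)\leq3pNK^{-c_q}\log_2N.
\]
\end{theorem}

The proof in \cite{PR} applies the container theorem \cite{BMS,ST} repeatedly, with parameters depending on the current container, and draws its supersaturation from the removal lemma of Fox and Lov\'asz \cite{FL}. Shorter proofs of the container theorem are now available \cite{BDTT,NP,CS}, as is a simplified dense model theorem \cite{N}. These arguments assign a small ``fingerprint'' to each of the sets under consideration. We need no fingerprints, containers or iteration. We give a weight to \textit{every} subset of $\F_q^n$, halving it for each 3-AP that the subset contains, and compare the effect of inserting a point with that of inserting a 3-AP.

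Several ingredients have precedents. Weights that penalise each forbidden configuration are used for lower tail problems in \cite{JPPS}, and Kozma and Samotij \cite{KS} treat such problems by entropy methods. Estimating a partition function through the expected size of a sample is the occupancy method of \cite{DJPR}. Campos and Samotij \cite{CS} brought the hard-core model into the theory of containers. The closest relative we know of our insertion step is the switching lemma for that model in Campos and Cheng \cite[Lemma 3.3]{CC}, which they attribute to GPT. The point of the present argument is that, with a finite penalty, the error term from insertion cancels against a term supplied by Jensen's inequality.

Sections~\ref{sec:ss} and~\ref{sec:count} contain one lemma each, and the two theorems are deduced in Section~\ref{sec:proof}. Section~\ref{sec:remarks} is not needed for the proofs.

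\subsection*{Notation}
Throughout, $G=\F_q^n$ and $N=q^n$, and $\log$ is the logarithm to base $2$. The number of 3-APs in a set $X\subset G$ is $T(X)$. For $g:G\to[0,1]$ we write
\[
\|g\|_1=\sum_{v\in G}g(v),\qquad T(g)=\sum_P\prod_{v\in P}g(v),
\]
where $P$ ranges over the 3-APs in $G$.

\section{Supersaturation}\label{sec:ss}

The supersaturation we need follows from \eqref{eq:EG} by the standard averaging argument of Varnavides \cite{V}.

\begin{lemma}\label{lem:ss}
Let $K$ be a power of $q$ with $1\leq K\leq N$. Every $g:G\to[0,1]$ satisfies
\[
\|g\|_1\leq NK^{-c_q}+\frac KN\,T(g).
\]
\end{lemma}

\begin{proof}
Let $W$ be a uniformly random affine subspace of size $K$. It contains a given point with probability $K/N$. It contains a given 3-AP as soon as it contains two specified points of it, which has probability $\frac{K(K-1)}{N(N-1)}\leq(K/N)^2$.

Form $Y\subset W$ by keeping each $v\in W$ independently with probability $g(v)$. Removing a point from each 3-AP of $Y$ leaves a 3-AP free subset of $W$, so $|Y|-T(Y)\leq K^{1-c_q}$ by \eqref{eq:EG}. Taking expectations gives
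\[
\frac KN\|g\|_1-\frac{K^2}{N^2}T(g)\leq K^{1-c_q}.\qedhere
\]
\end{proof}

\section{A weighted count of subsets}\label{sec:count}

For $0<\lambda\leq1$, define
\[
w(X)=\lambda^{|X|}2^{-T(X)},\qquad Z=\sum_{X\subset G}w(X).
\]

\begin{lemma}\label{lem:Z}
If $K$ is a power of $q$ with $1\leq K\leq\lambda^2N/(128\log N)$, then
\[
\log Z\leq2+\lambda NK^{-c_q}\log N.
\]
\end{lemma}

\begin{proof}
Expectations in this proof refer to a random set $X\subset G$ chosen with probability $w(X)/Z$. For $v\notin X$, let $d_X(v)$ count the 3-APs consisting of $v$ and two points of $X$, and put $g_X(v)=2^{-d_X(v)}$. For $v\in X$, put $g_X(v)=0$.

If $v$ is a point outside $X$ and $P$ is a 3-AP disjoint from $X$, then
\begin{equation}\label{eq:insert}
\begin{split}
w(X\cup\{v\})&=\lambda\,w(X)\,g_X(v),\\
w(X\cup P)&\geq2^{-7}\lambda^3\,w(X)\prod_{u\in P}g_X(u).
\end{split}
\end{equation}
The first line holds by definition. For the second, the only 3-APs of $X\cup P$ not counted by $T(X)+\sum_{u\in P}d_X(u)$ are those with at least two points in $P$. Two distinct points lie in at most three 3-APs. So at most seven are missed: $P$ itself, and two more for each pair in $P$.

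Sum the first line of \eqref{eq:insert} over all admissible pairs $(X,v)$, and the second over all admissible pairs $(X,P)$. A set $Y$ arises $|Y|$ times as $X\cup\{v\}$ and $T(Y)$ times as $X\cup P$. After division by $Z$, we get
\[
\E|X|=\lambda\,\E\|g_X\|_1,\qquad \E\,T(X)\geq2^{-7}\lambda^3\,\E\,T(g_X).
\]
Applying Lemma~\ref{lem:ss} to each $g_X$ and averaging therefore gives
\begin{equation}\label{eq:size}
\E|X|\leq\lambda NK^{-c_q}+\frac{128K}{\lambda^2N}\,\E\,T(X)\leq\lambda NK^{-c_q}+\frac{\E\,T(X)}{\log N}.
\end{equation}

On the other hand,
\[
\E\left[2^{T(X)}(\lambda N)^{-|X|}\right]=\frac1Z\sum_{Y\subset G}N^{-|Y|}=\frac{(1+1/N)^N}{Z}\leq\frac4Z.
\]
Take logarithms, and use Jensen's inequality together with $\lambda\leq1$, to obtain
\begin{equation}\label{eq:jensen}
\log Z+\E\,T(X)\leq2+\E|X|\cdot\log N.
\end{equation}
When \eqref{eq:size} is substituted into \eqref{eq:jensen}, the terms $\E\,T(X)$ cancel and the lemma follows.
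\end{proof}

\section{Proof of Theorem \ref{thm:main} via Theorem \ref{thm:random}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Take $\lambda=2p$, so that $K$ satisfies the hypothesis of Lemma~\ref{lem:Z}. Bounding a maximum by a sum, we have
\[
\E\,2^{f_3(B)}\leq\sum_{X:\,T(X)=0}2^{|X|}\,\mathbb P(X\subset B)=\sum_{X:\,T(X)=0}\lambda^{|X|}\leq Z.
\]
By Markov's inequality and Lemma~\ref{lem:Z}, with probability at least $1-1/N$,
\[
f_3(B)\leq\log(NZ)\leq2+\log N+2pNK^{-c_q}\log N.
\]
This is at most $3pNK^{-c_q}\log N$, because $\log N\geq2$ and $pNK^{-c_q}\geq pN/K\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p=\frac12N^{-1/3}$, and let $K$ be the largest power of $q$ not exceeding
\[
\frac{p^2N}{32\log N}=\frac{N^{1/3}}{128\log N}.
\]
Since $N\geq5^n$, we have $K\geq1$ once $n$ exceeds an absolute constant. Let $B$ be the random set of Theorem~\ref{thm:random}, and let $\mathcal E$ be the event that the bound in that theorem holds.

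Let $U$ be $|B|$ minus the number of 4-APs in $B$. There are at most $N^2$ 4-APs in $G$, each with four distinct points. As $U\leq N$ and $\mathbb P(\mathcal E)\geq1-1/N$,
\[
\E[U1_{\mathcal E}]\geq pN-p^4N^2-1=\tfrac7{16}N^{2/3}-1\geq\tfrac14N^{2/3}.
\]
Fix an outcome in $\mathcal E$ with $U\geq\frac14N^{2/3}$, and remove a point from each 4-AP of $B$. The remaining set $A$ is 4-AP free and has $|A|\geq\frac14N^{2/3}$. Using $K\geq N^{1/3}/(128q\log N)$ and $c_q<1$, we find that
\[
f_3(A)\leq f_3(B)\leq192\,q(\log N)^2N^{\frac23-\frac{c_q}3}\leq768\,q(\log N)^2|A|^{1-\frac{c_q}2}.
\]
Since $q=N^{1/n}$ and $N\geq5^n$, the factor $768\,q(\log N)^2$ is at most $|A|^\beta$ when $n$ is large in terms of $\beta$ alone. As $c_q=1/(C_q-1)$, this proves the first assertion.

Now let $q=\ell^r$ with $r\geq2$. The additive groups $\F_q^n$ and $\F_\ell^{rn}$ are isomorphic, so we may apply the first assertion over $\F_\ell$. It remains to check that $C_\ell-1\leq C_q-2$, that is, $1/c_q\geq1/c_\ell+1$. The function $J(s)=s^{-c_s}$ decreases to the limit $0.8414\ldots$ \cite[Section 4]{BCC}, and taking $y=0.7$ in \eqref{eq:EG} shows that $J(5)<0.9$. Hence $0.1<c_s\ln s<0.175$ for $s\geq5$, and
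\[
\frac1{c_q}>\frac{2\ln\ell}{0.175}>11\ln\ell>\frac1{c_\ell}+1.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We return to the gap between $C_q-1$ and $C_q-2$ for prime $q$. The following observation uses a random map followed by deletion, in the same spirit as the argument for sets of integers in \cite[Section 6]{PR}.

\begin{proposition}\label{prop:barrier}
Let $A\subset G$ be nonempty, and let $K=q^k\geq2T(A)/|A|$ with $k\geq0$. Then
\[
\frac{f_3(\F_q^k)}{K}\leq\frac{2f_3(A)}{|A|}.
\]
\end{proposition}

\begin{proof}
Let $S\subset\F_q^k$ be a largest 3-AP free set, and write $|S|=\delta K$. Choose a uniformly random affine map $\phi:G\to\F_q^k$ and put $Y=A\cap\phi^{-1}(S)$. A point of $A$ lies in $Y$ with probability $\delta$. A 3-AP of $A$ lies in $Y$ exactly when $\phi$ sends it to a single point of $S$, which has probability $\delta/K$. Thus
\[
f_3(A)\geq\E\big[|Y|-T(Y)\big]=\delta|A|-\frac{\delta\,T(A)}K\geq\frac{\delta|A|}2.\qedhere
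\]
\end{proof}

A random set of density $\Theta(N^{-1/3})$ has $O(N)$ 3-APs on average. The sets constructed here and in \cite{PR} therefore typically satisfy $T(A)=O(|A|^{3/2})$. Fix $q$, and suppose that arbitrarily large sets with this property had $f_3(A)\leq|A|^{1-\theta}$ for some fixed $\theta>c_q/2$. The printed exponent would provide such a $\theta$. Proposition~\ref{prop:barrier}, with $K$ of order $|A|^{1/2}$, would then give
\[
f_3(\F_q^k)=O\big(q^{k(1-2\theta)}\big)
\]
for infinitely many $k$, which is exponentially stronger than \eqref{eq:EG}.

So, short of improving \eqref{eq:EG}, reaching the printed exponent for prime $q$ requires a different construction, with polynomially more than $|A|^{3/2}$ three-term progressions. We leave open whether such a construction can succeed.

\end{document}
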